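\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\par\noindent{\sc proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{A Direct Construction of Strongly $\lambda$-free Whitehead Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eklof and Shelah proved that one non-free $\lambda$-free Whitehead group of
cardinality $\lambda$ gives rise to $2^\lambda$ strongly $\lambda$-free ones.
We give a short proof which works directly with generators and relations for
the given group, and uses no $\lambda$-systems, transversals or reshuffling.
\end{abstract}

\section{Introduction}

All groups in this paper are abelian, and $\lambda$ is an uncountable cardinal.
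A set is called {\it small} if its cardinality is less than $\lambda$. We are
concerned with three weakenings of freeness. A group $G$ is
\begin{itemize}
\item {\it $\lambda$-free} if all its small subgroups are free;
\item {\it strongly $\lambda$-free} if each small subset lies in a small free
subgroup $B$ for which $G/B$ is $\lambda$-free;
\item a {\it Whitehead group} if $\Ext(G,\Z)=0$.
\end{itemize}

The existence of non-free groups of cardinality $\lambda$ with these properties
can depend on the model of set theory (see \cite{MS}, \cite{Sh74}, and the book
\cite{EM}). Some implications between the existence statements are nevertheless
theorems of ZFC. One of them is:
\begin{quote}
$(*)$ whenever some $\lambda$-free group of cardinality $\lambda$ fails to be
free, so does some strongly $\lambda$-free group of cardinality $\lambda$.
\end{quote}
This comes from Shelah's analysis of almost free groups by means of
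$\lambda$-systems, which are built on trees of stationary sets. (See
\cite{Sh85}, \cite{MeS} and \cite[Chap.~VII]{EM}, and \cite{Sh96} for a
strengthening by the same method.)

Eklof and Shelah \cite[Thm.~1]{ES} proved the analogue of $(*)$ for Whitehead
groups, and obtained $2^\lambda$ groups in the conclusion. Their result is the
case $M=\Z$ of the theorem we shall prove; the case $M=0$ contains $(*)$.

\begin{theorem}\label{main}
Let $M$ be any group, and suppose that
\begin{quote}
{\rm (A)} there is a non-free $\lambda$-free group $G$ of cardinality $\lambda$
with $\Ext(G,M)=0$.
\end{quote}
Then
\begin{quote}
{\rm (A+)} there are $2^\lambda$ pairwise non-isomorphic, non-free, strongly
$\lambda$-free groups $H$ of cardinality $\lambda$ with $\Ext(H,M)=0$.
\end{quote}
\end{theorem}

The proof in \cite{ES} extracts from $G$ a $\lambda$-system with a
uniformization property. It then follows that property through the
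transformations of \cite[\S VII.3A]{EM}, which produce the reshuffling
property, and finally builds new groups from the system. Eklof and Shelah note
that even $(*)$ had no known proof avoiding the combinatorial translation, and
we are not aware of a later one. The translation is of interest in its own
right, and we do not reprove it. Our point is that Theorem~\ref{main} does not
need it.

The argument has three steps. In the first we present $G$ layer by layer along
a filtration, so that any finite number of levels of generators at the bottom
of a layer can be eliminated; the outcome is called (P). In the second, which is
needed only if $G$ is not strongly $\lambda$-free, we replace one term of each
relation by a new generator. This gives a presentation of a strongly
$\lambda$-free group, (P+). In the third we get $2^\lambda$ groups by omitting
relations. One observation, Lemma~\ref{transfer}, supplies both the vanishing of
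Ext and the freeness of the quotients.

Most of the ingredients have been used before. For $\lambda=\aleph_1$, Eklof,
Mekler and Shelah \cite[Thm.~1]{EMS} pass, by way of uniformization, from a
Whitehead group which is not strongly $\aleph_1$-free to one which is. Pairing
a term with a point of a ladder is a device from the Appendix of \cite{ES},
again for $\aleph_1$. Attaching countable direct limits along ladders is a
familiar way to build almost free modules; see \cite{EM} and \cite[\S5]{HT}.
The two kinds of filtration in Section~3 are standard (compare the proof of
\cite[Thm.~1.1]{Sh07}), as are free resolutions adapted to a filtration
\cite[Chap.~XII]{EM}. The final count uses the $\Gamma$-invariant and a
partition of a stationary set, just as in \cite{ES}. What we believe to be new
is the argument of Section~4, in which the freeness of the required quotients
is deduced directly from the freeness of the small subgroups of $G$.

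\section{Preliminaries}

We quote two general theorems.
\begin{itemize}
\item (Shelah \cite{Sh75}) If $\lambda$ is singular, every $\lambda$-free group
of cardinality $\lambda$ is free.
\item (Solovay \cite{So}) If $\lambda$ is regular, every stationary subset of
$\lambda$ is the union of $\lambda$ pairwise disjoint stationary sets.
\end{itemize}
The first serves only to show that (A) forces $\lambda$ to be regular, which we
assume from now on. The second is used only in the final count.

A {\it $\lambda$-filtration} of a group $A$ is a continuous increasing chain
$(A_\alpha:\alpha<\lambda)$ of small subgroups with $A_0=0$ and union $A$. Each
small subset of $A$ lies in some $A_\alpha$, and any two $\lambda$-filtrations
of $A$ agree on a cub (closed unbounded set). Recall also that subgroups of
free groups are free; that the union of a continuous well-ordered chain which
starts at $0$ and has free successive quotients is free; and that $A$ is free
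if and only if $\Ext(A,L)=0$ for all groups $L$.

We write $\Z Y$ for the free group with basis $Y$. A {\it presentation} of $A$
is a pair $(Y,R)$, where $R$ is a {\it linearly independent} family in $\Z Y$
and $A\cong\Z Y/\langle R\rangle$. The members of $R$ are called relations.

\begin{lemma}\label{transfer}
Let $(Y,R)$ and $(Y',R')$ be presentations of $A$ and $A'$. Suppose that some
homomorphism $\varphi:\Z Y'\to\Z Y$ maps $R'$ one-to-one into $R$. Then for
every group $L$, $\Ext(A,L)=0$ implies $\Ext(A',L)=0$. In particular, if $A$ is
free, then so is $A'$.
\end{lemma}

\begin{pf}
The exact sequence
$$\Hom(\Z Y,L)\to\Hom(\langle R\rangle,L)\to\Ext(A,L)\to0$$
shows that $\Ext(A,L)=0$ if and only if every function $R\to L$ extends to a
homomorphism $\Z Y\to L$; likewise for $A'$. Given $c':R'\to L$, choose
$c:R\to L$ with $c(\varphi(r))=c'(r)$ for all $r\in R'$. If $f:\Z Y\to L$
extends $c$, then $f\circ\varphi$ extends $c'$.
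\end{pf}

\begin{definition}\label{pres}
{\rm (1)} A {\em $\lambda$-presentation} is a sequence
$(Y_\alpha,R_\alpha:\alpha<\lambda)$ such that the $Y_\alpha$ are pairwise
disjoint small sets and each $R_\alpha$ is a family in $F_{\alpha+1}$ which is
linearly independent modulo $F_\alpha$. Here $F_\beta$, for $\beta\le\lambda$,
denotes the free group on $\bigcup_{\alpha<\beta}Y_\alpha$.

{\rm (2)} The {\em group} of the $\lambda$-presentation is
$A=F_\lambda/\langle\bigcup_{\alpha<\lambda}R_\alpha\rangle$. We write $A_\beta$
for the image of $F_\beta$ in $A$. Thus $(A_\beta:\beta<\lambda)$ is a
$\lambda$-filtration of $A=A_\lambda$.

{\rm (3)} The $\lambda$-presentation is {\em strong} if $A_\beta/A_\gamma$ is
free whenever $\gamma<\beta<\lambda$ and $\gamma$ is zero or a successor, while
$\{\alpha<\lambda:A_{\alpha+1}/A_\alpha\text{ is not free}\}$ is stationary.
\end{definition}

\begin{lemma}\label{quot}
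In the notation of Definition~\ref{pres}, let $\gamma<\beta\le\lambda$. Then
$A_\beta/A_\gamma$ has a presentation whose generators are
$\bigcup_{\gamma\le\alpha<\beta}Y_\alpha$ and whose relations are the members
of $\bigcup_{\gamma\le\alpha<\beta}R_\alpha$, with the generators of $F_\gamma$
replaced by $0$.
\end{lemma}

\begin{pf}
Consider a non-trivial linear combination of relations. If $\alpha$ is greatest
such that a member of $R_\alpha$ has a non-zero coefficient, then the
combination lies outside $F_\alpha$. Hence $\bigcup_{\alpha\ge\gamma}R_\alpha$
is independent modulo $F_\gamma$, and the kernel of $F_\beta\to A_\beta$ is
generated by $\bigcup_{\alpha<\beta}R_\alpha$. Now factor out $F_\gamma$.
\end{pf}

The last lemma is the usual telescope presentation of a countable direct limit.
It applies to torsion-free groups of every cardinality, and this is why we
shall never have to analyze the quotients of a filtration any further.

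\begin{lemma}\label{tele}
Every torsion-free group $Q$ has a presentation with generators
$X=\bigcup_{n\in\omega}X_n$ and relations $x-t(x)$ $(x\in X)$, where the $X_n$
are pairwise disjoint, $|X|\le|Q|+\aleph_0$, and $t(x)\in\Z X_{n+1}$ for
$x\in X_n$.
\end{lemma}

\begin{pf}
Let $B$ be the free subgroup generated by a maximal independent subset of $Q$,
and let $Q_n=\{q\in Q:n!\,q\in B\}$. The $Q_n$ form an increasing chain with
union $Q$, and $Q_n$ is free because multiplication by $n!$ embeds it in $B$.
Choose disjoint sets $X_n$ and a homomorphism $p:\Z X\to Q$ which maps each
$\Z X_n$ isomorphically onto $Q_n$. For $x\in X_n$ let $t(x)$ be the element of
$\Z X_{n+1}$ with $p(t(x))=p(x)$.

Modulo the elements $x-t(x)$, each member of $\Z X$ is congruent to a member of
a single $\Z X_n$, on which $p$ is one-to-one. So these elements generate
$\ker p$. They are independent: if $n$ is least such that $k_x\ne0$ for some
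$x\in X_n$, then $\sum_x k_x(x-t(x))$ has a non-zero component in $\Z X_n$.
\end{pf}

\section{(A) implies (P)}

\begin{theorem}\label{AtoP}
If {\rm (A)} holds, then

{\rm (P)} there is a $\lambda$-presentation $(X_\alpha,R_\alpha:\alpha<\lambda)$
whose group $G$ is $\lambda$-free and satisfies $\Ext(G,M)=0$, such that:
\begin{enumerate}
\item[\rm(a)] each $X_\alpha$ is a disjoint union
$\bigcup_{n\in\omega}X_{\alpha,n}$, and $R_\alpha$ consists of relations
$$r_x=x-t(x)-u(x)\qquad(x\in X_\alpha),$$
where $t(x)\in\Z X_{\alpha,n+1}$ and $u(x)\in F_\alpha$ for $x\in X_{\alpha,n}$;
\item[\rm(b)] either the $\lambda$-presentation is strong, or
$G_{\alpha+1}/G_\alpha$ is non-free for all $0<\alpha<\lambda$.
\end{enumerate}
\end{theorem}

\begin{pf}
Let $G=\{g_\alpha:\alpha<\lambda\}$ be as in (A). We first choose a
$\lambda$-filtration of $G$ by pure subgroups, with $g_\alpha\in G_{\alpha+1}$.
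Since $G$ is torsion-free and purity is preserved by unions of chains, only the
successor steps need to be described.

Suppose that $G$ is strongly $\lambda$-free. Choose a small $G_{\alpha+1}$
containing $G_\alpha$ and $g_\alpha$ such that $G/G_{\alpha+1}$ is
$\lambda$-free; it is then pure. Thus $G_\beta/G_\gamma$ is free when
$\gamma<\beta<\lambda$ and $\gamma$ is zero or a successor. If the set of
$\alpha$ with $G_{\alpha+1}/G_\alpha$ non-free were not stationary, it would
miss a cub $C$ containing $0$. For consecutive members $\gamma<\beta$ of $C$,
both $G_{\gamma+1}/G_\gamma$ and $G_\beta/G_{\gamma+1}$ would be free, hence so
would $G_\beta/G_\gamma$. Then $G$ would be free, contrary to (A).

Suppose instead that $G$ is not strongly $\lambda$-free. Then there is a small
set $D\subseteq G$ such that $G/B$ is not $\lambda$-free for any small subgroup
$B\supseteq D$. Let $G_1$ be a small pure subgroup containing $D$ and $g_0$.
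For $\alpha>0$ the group $G/G_\alpha$ has a small non-free subgroup; let
$G_{\alpha+1}$ be a small pure subgroup containing its preimage and $g_\alpha$.
Then $G_{\alpha+1}/G_\alpha$ is not free.

In either case it remains to find a $\lambda$-presentation of the form (a)
which induces the chosen filtration. Apply Lemma~\ref{tele} to each of the
torsion-free groups $G_{\alpha+1}/G_\alpha$. We obtain pairwise disjoint small
sets $X_\alpha=\bigcup_nX_{\alpha,n}$, elements $t(x)$, and surjections
$p_\alpha:\Z X_\alpha\to G_{\alpha+1}/G_\alpha$ such that the $x-t(x)$
$(x\in X_\alpha)$ form a basis of $\ker p_\alpha$. Define $p:F_\lambda\to G$ by
sending each $x\in X_\alpha$ to a representative of the coset $p_\alpha(x)$. By
induction, $p(F_\alpha)=G_\alpha$ for all $\alpha$. For $x\in X_\alpha$ we have
$p(x-t(x))\in G_\alpha$, so we can choose $u(x)\in F_\alpha$ such that
$r_x=x-t(x)-u(x)$ lies in $\ker p$.

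The $r_x$ $(x\in X_\alpha)$ are independent modulo $F_\alpha$. If
$w\in F_{\alpha+1}\cap\ker p$, then the component of $w$ in $\Z X_\alpha$ lies
in $\ker p_\alpha$. So subtracting from $w$ a suitable combination of these
$r_x$ leaves an element of $F_\alpha\cap\ker p$. It follows by induction on
$\alpha$ that the $r_x$ generate $\ker p$.
\end{pf}

\section{(P) implies (P+)}

When we pass from $G_\beta$ to $G_\beta/G_\gamma$, the terms $u(x)$ are wholly
or partly erased from the relations, and freeness may be lost. We shall replace
each $u(x)$ by a new generator, placed high enough that in each layer only the
first finitely many levels of relations are affected. Those levels can then be
eliminated.

\begin{theorem}\label{PtoP+}
If {\rm (P)} holds, then

{\rm (P+)} there is a strong $\lambda$-presentation whose group $H$ satisfies
$\Ext(H,M)=0$.
\end{theorem}

\begin{pf}
We keep the notation of (P); in particular $F_\beta$ is the free group on
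$\bigcup_{\alpha<\beta}X_\alpha$. By (b) we may assume that
$G_{\alpha+1}/G_\alpha$ is non-free for all $\alpha>0$. Let $E$ be the
stationary set of ordinals below $\lambda$ of cofinality $\omega$. For each
$\alpha\in E$ fix a {\it ladder} on $\alpha$, that is, a strictly increasing
function $\eta_\alpha:\omega\to\alpha$ with cofinal range.

Introduce a new symbol $[w,\delta]$ for each $w\in F_\lambda$ and
$\delta<\lambda$. The sets
$$N_\alpha=\{[w,\delta]:w\in F_\alpha,\ \delta<\alpha\}\qquad(\alpha<\lambda)$$
are small and form a continuous chain with $N_0=\emptyset$. Let
$Y_\alpha=X_\alpha\cup(N_{\alpha+1}\setminus N_\alpha)$. For $\alpha\notin E$
let $R'_\alpha$ be empty, and for $\alpha\in E$ let it consist of the elements
\begin{equation}\label{new}
r'_x=x-t(x)-[u(x),\eta_\alpha(n)]\qquad(n\in\omega,\ x\in X_{\alpha,n}).
\end{equation}
The symbol in (\ref{new}) belongs to $N_\alpha$. So modulo the generators of
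earlier layers, $r'_x$ reduces to $x-t(x)$, just as $r_x$ does. Hence
$(Y_\alpha,R'_\alpha:\alpha<\lambda)$ is a $\lambda$-presentation. Let $H$ be
its group. For $\alpha\in E$, Lemma~\ref{quot} gives
$$H_{\alpha+1}/H_\alpha\cong
(G_{\alpha+1}/G_\alpha)\oplus\Z(N_{\alpha+1}\setminus N_\alpha),$$
which is not free.

Define a homomorphism $\varphi$ from the free group on
$\bigcup_{\alpha<\lambda}Y_\alpha$ to $F_\lambda$ by
$$\varphi(x)=x\quad(x\in X_\alpha,\ \alpha<\lambda),\qquad
\varphi([w,\delta])=w.$$
Then $\varphi(r'_x)=r_x$, so $\Ext(H,M)=0$ by Lemma~\ref{transfer}.

It remains to prove that $H_\beta/H_\gamma$ is free when
$\gamma<\beta<\lambda$ and $\gamma$ is zero or a successor. By
Lemma~\ref{quot}, this group has generators
$Y=\bigcup_{\gamma\le\alpha<\beta}Y_\alpha$ and relations
\begin{equation}\label{cut}
x-t(x)-s(x)\qquad
(\alpha\in E\cap[\gamma,\beta),\ n\in\omega,\ x\in X_{\alpha,n}),
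\end{equation}
where $s(x)$ is $0$ if the symbol $[u(x),\eta_\alpha(n)]$ is in $N_\gamma$, and
is that symbol otherwise. Since $\gamma\notin E$, each $\alpha$ in (\ref{cut})
exceeds $\gamma$, and we can choose $n_\alpha$ with
$\eta_\alpha(n_\alpha)\ge\gamma$. Call the generator $x$ in (\ref{cut})
{\it early} if $n<n_\alpha$, and {\it late} otherwise. Let $Y^*$ be $Y$ with
the early generators removed. If $x$ is late, then its symbol is not in
$N_\gamma$, so its relation is $r'_x$ itself; moreover $r'_x\in\Z Y^*$.

We claim that the early generators can be deleted together with their
relations. Define an endomorphism $\nu$ of $\Z Y$ by $\nu(x)=t(x)+s(x)$ for
early $x$, and $\nu(y)=0$ for $y\in Y^*$. Since $t$ raises the level $n$ by one
and $\nu$ kills all symbols, $\nu^{n_\alpha+1}(x)=0$ for each early
$x\in X_\alpha$. So every element of $\Z Y$ is killed by a power of $\nu$, and
$1-\nu$ is an automorphism, with inverse $1+\nu+\nu^2+\cdots$. It sends each
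early generator to its relation and fixes $\Z Y^*$ pointwise. Therefore
$$H_\beta/H_\gamma\cong\Z Y^*/\langle r'_x:x\text{ is late}\rangle,$$
as claimed.

Now $\varphi$ maps $\Z Y^*$ into $F_\beta$, and it maps the remaining relations
$r'_x$ one-to-one into $\bigcup_{\alpha<\beta}R_\alpha$. By Lemma~\ref{quot},
$(\bigcup_{\alpha<\beta}X_\alpha,\bigcup_{\alpha<\beta}R_\alpha)$ is a
presentation of $G_\beta$, which is free because $G$ is $\lambda$-free. By
Lemma~\ref{transfer}, $H_\beta/H_\gamma$ is free.
\end{pf}

\section{(P+) implies (A+)}

Together with Theorems~\ref{AtoP} and~\ref{PtoP+}, the following result
completes the proof of Theorem~\ref{main}.

\begin{theorem}
If {\rm (P+)} holds, then so does {\rm (A+)}.
\end{theorem}

\begin{pf}
Let $(Y_\alpha,R_\alpha:\alpha<\lambda)$ and $H$ be as in (P+), and let $E$ be
the stationary set of $\alpha$ for which $H_{\alpha+1}/H_\alpha$ is not free.
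It contains neither $0$ nor any successor. For $S\subseteq E$ let $H^S$ be the
group of the $\lambda$-presentation obtained by replacing $R_\alpha$ with the
empty family for all $\alpha\notin S$.

Lemma~\ref{quot} presents $H^S_\beta/H^S_\gamma$ with the same generators as
$H_\beta/H_\gamma$ and a subfamily of its relations. So Lemma~\ref{transfer}
applies, with $\varphi$ the identity. It shows that $\Ext(H^S,M)=0$ (take
$\gamma=0$ and $\beta=\lambda$), and that $H^S_\beta/H^S_{\alpha+1}$ is free
for all $\alpha<\beta<\lambda$. If $\alpha\in S$, then
$H^S_{\alpha+1}/H^S_\alpha\cong H_{\alpha+1}/H_\alpha$ is not free. If
$\alpha\notin S$, then $H^S_{\alpha+1}/H^S_\alpha\cong\Z Y_\alpha$ is free, and
hence so is $H^S_\beta/H^S_\alpha$ whenever $\alpha<\beta<\lambda$. Thus
\begin{equation}\label{gamma}
S=\{\alpha<\lambda:H^S/H^S_\alpha\text{ is not $\lambda$-free}\}.
\end{equation}
In particular $H^S$ and all the quotients $H^S/H^S_{\alpha+1}$ are
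$\lambda$-free, so $H^S$ is strongly $\lambda$-free. If $S$ is unbounded, then
$|H^S|=\lambda$, because the filtration increases strictly at each
$\alpha\in S$.

An isomorphism $H^S\to H^T$ carries $H^S_\alpha$ onto $H^T_\alpha$ for all
$\alpha$ in some cub $C$, and then $S\cap C=T\cap C$ by (\ref{gamma}).
Partition $E$ into stationary sets $E_i$ $(i<\lambda)$, and let $S$ range over
the unions $\bigcup_{i\in I}E_i$ with $\emptyset\ne I\subseteq\lambda$. Any two
of these unions differ on a stationary set, so the resulting $2^\lambda$ groups
$H^S$ are pairwise non-isomorphic. They all have cardinality $\lambda$, so at
most one of them can be free, and the others witness (A+).
\end{pf}

\end{document}
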